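\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{prob}[equation]{Problem}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\0}{\varnothing}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lab}{\mathsf{lab}}
\newcommand{\out}{\mathsf{out}}
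\newcommand{\defeq}{\coloneqq}
\newcommand{\m}{\widetilde{m}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\hat}{\widehat}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{DP-Colorings of Hypergraphs of Even Uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\m_2(r)$ be the least number of edges in an $r$-uniform hypergraph that is not $2$-DP-colorable. Bernshteyn and Kostochka proved that $0 \leq \m_2(r) - 2^{r-1} \leq 2^{\lfloor r/2\rfloor}$ and conjectured that this difference is unbounded. Potapov showed that it vanishes for odd $r$, while for even $r$ the best known lower bound was $1$.

We prove the conjecture and show that the difference grows exponentially: there is $c>0$ such that
\[
2^{cr} \,\leq\, \m_2(r) - 2^{r-1} \,\leq\, 3\cdot 2^{\lfloor r/3\rfloor} \qquad\text{for all even } r \geq 4.
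\]
We also settle the smallest open case, $\m_2(4)=10$. The exponential lower bound comes from a theorem on the top-degree Fourier coefficients of nonnegative polynomials on the Boolean cube, whose proof uses the polynomial Freiman--Ruzsa theorem. The exact exponent remains open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hypergraph coloring and DP-coloring}

All sets of vertices in this paper are finite. A \emph{hypergraph} $\HH$ on a set $X$ is a family of subsets of $X$, its \emph{edges}; it is \emph{$r$-uniform} if every edge has size $r$. We write $2$ for the set $\set{0,1}$ and $2^X$ for the set of all colorings $f\colon X\to 2$. Let $m_2(r)$ be the least number of edges in an $r$-uniform hypergraph in which every such coloring has a monochromatic edge. The union bound gives $m_2(r)\geq 2^{r-1}$, and this is far from the truth: $m_2(r)=\Omega(\sqrt{r/\log r}\cdot 2^r)$ by a theorem of Radhakrishnan and Srinivasan \cite{RS}, while $m_2(r)=O(r^2 2^r)$ by a theorem of Erd\H{o}s \cite{Erd}.

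DP-coloring was introduced for graphs by Dvo\v{r}\'ak and Postle \cite{DP} and extended to hypergraphs by Bernshteyn and Kostochka \cite{BK}, whose notation we use. A partial map $\phi\colon X\rightharpoonup 2$ is regarded as a set of pairs. Thus $|\phi|$ is the size of its domain, and $\phi\subseteq f$ means that $f$ extends $\phi$. The \emph{complement} of $\phi$ is the map $\overline{\phi}\defeq 1-\phi$. A family $\F$ of partial maps is \emph{$r$-uniform} if all its members have size $r$, and an \emph{$\F$-coloring} is a map $f\in 2^X$ that extends no member of $\F$.

\begin{defn}
A \emph{$2$-fold cover} of a hypergraph $\HH$ is a family $\F$ of partial maps whose domains are edges of $\HH$, such that any two distinct members with the same domain are complementary. The hypergraph $\HH$ is \emph{$2$-DP-colorable} if there is an $\F$-coloring for each of its $2$-fold covers $\F$. The least number of edges in an $r$-uniform hypergraph that is not $2$-DP-colorable is denoted by $\m_2(r)$.
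\end{defn}

\subsection{Results on DP-coloring with 2 colors}

In contrast to ordinary coloring, the union bound is asymptotically sharp for DP-coloring:

\begin{theo}[Bernshteyn--Kostochka \cite{BK}]\label{theo:BK}
For all $r\geq 1$, we have $2^{r-1}\leq \m_2(r)\leq 2^{r-1}+2^{\lfloor r/2\rfloor}$. If $r$ is even, then $\m_2(r)\geq 2^{r-1}+1$. Moreover, $\m_2(4)\leq 10$.
\end{theo}

Bernshteyn and Kostochka asked whether $\m_2(r)\geq 2^{r-1}+2$ for any $r$, and conjectured that $\m_2(r)-2^{r-1}$ is in fact unbounded. Potapov settled the case of odd uniformity by constructing partitions of the Boolean cube into pairs of antipodal faces:

\begin{theo}[Potapov \cite{Pot}]
If $r$ is odd, then $\m_2(r)=2^{r-1}$.
\end{theo}

\noindent For even $r$, the bounds of Theorem~\ref{theo:BK} have, to our knowledge, not been improved. Our main result proves the conjecture, with an exponential rate of growth:

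\begin{theo}\label{theo:lower}
There is $c>0$ such that $\m_2(r)\geq 2^{r-1}+2^{cr}$ for all even $r\geq 4$.
\end{theo}

One might now expect the term $2^{r/2}$ in Theorem~\ref{theo:BK} to be of the right order. It is not:

\begin{theo}\label{theo:upper}
For all $r\geq 3$, we have $\m_2(r)\leq 2^{r-1}+3\cdot 2^{\lfloor r/3\rfloor}$.
\end{theo}

\noindent This improves Theorem~\ref{theo:BK} for every even $r\geq 8$. Altogether,
\[
\m_2(r)\,=\,\begin{cases} 2^{r-1} &\text{if $r$ is odd};\\ 2^{r-1}+2^{\Theta(r)} &\text{if $r\geq 4$ is even}.\end{cases}
\]
Small values of $r$ are handled by a separate elementary argument, which also determines $\m_2(4)$.\footnote{The abstract of \cite{Pot} states that \cite{BK} shows the bound $2^{r-1}+1$ to be tight for $r=4$. The statement in \cite{BK} is $9\leq \m_2(4)\leq 10$.}

\begin{theo}\label{theo:small}
If $r\geq 4$ is even, then $\m_2(r)\geq 2^{r-1}+2$. In particular, $\m_2(4)=10$.
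\end{theo}

We do not determine the exponent. The constant $c$ given by our proof is very small, and we have not tried to compute it.

\begin{prob}
Is it true that $\m_2(r)-2^{r-1}=2^{(1/3+o(1))r}$ for even $r$?
\end{prob}

\subsection{Further results}

A family of partial maps is \emph{unary} if its members have pairwise distinct domains. For $r\geq 2$, let $\m_2'(r)$ be the least size of a unary $r$-uniform family $\F$ with no $\F$-coloring. In other words, $\m'_2(r)$ is the least number of clauses in an unsatisfiable $r$-CNF formula in which no two clauses have the same set of variables. It was shown in \cite{BK} that $2^r+1\leq \m_2'(r)\leq 2^r+2^{\lceil r/2\rceil}$. We improve both bounds, this time regardless of the parity of $r$:

\begin{theo}\label{theo:unary_lower}
There is $c>0$ such that $\m_2'(r)\geq 2^r+2^{cr}$ for all sufficiently large $r$.
\end{theo}

\begin{theo}\label{theo:unary_upper}
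For all $r\geq 2$, we have $\m_2'(r)\leq 2^r+3\cdot 2^{\lceil (r-1)/3\rceil}$.
\end{theo}

Theorems~\ref{theo:lower} and \ref{theo:unary_lower} are consequences of a statement that does not mention hypergraphs. For $S\subseteq X$ and $f\in 2^X$, let $\chi_S(f)\defeq(-1)^{\sum_{x\in S}f(x)}$. For a probability measure $\nu$ on $2^X$, let $\hat\nu(S)\defeq\int\chi_S\,d\nu$.

\begin{theo}\label{theo:fourier}
There is $c>0$ such that the following holds for all sufficiently large $r$ and all finite sets $X$. If $\nu$ is a probability measure on $2^X$ with $\hat\nu(S)=0$ whenever $|S|>r$, then
\[
|\set{S\subseteq X \,:\, |S|=r \text{ and } |\hat\nu(S)|\geq 2^{-cr}}|\,\leq\, 2^{(1-c)r}.
\]
\end{theo}

\noindent The analogous statement for signed measures is false. The function $\prod_{i=1}^r(\chi_{\set{x_i}}-\chi_{\set{y_i}})$ on $2r$ variables has $L^1$-norm $1$ and has $2^r$ Fourier coefficients equal to $\pm1$, all of degree $r$.

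Section~\ref{sec:constructions} describes the building blocks for the upper bounds, which are proved in Section~\ref{sec:upper}. The lower bounds are proved in Section~\ref{sec:lower}.

\section{Constructions}\label{sec:constructions}

\subsection{Gadgets}

A gadget is a kind of two-state automaton. Started in the state $s$, it finds the member of a family $\G_s$ that the given coloring extends, and moves to a new state determined by that member.

\begin{defn}\label{defn:gadget}
A \emph{gadget of degree $k$} on a set $X$ consists of two disjoint $k$-uniform families $\G_0$, $\G_1$ of partial maps $X\rightharpoonup 2$, together with a \emph{label} $\lab(\phi)$, taken from an arbitrary set, and an \emph{exit} $\out(\phi)\in\set{0,1}$ for each $\phi\in\G_0\cup\G_1$. We require that:
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} for each $s\in\set{0,1}$, every $f\in 2^X$ extends exactly one member $\phi^f_s$ of $\G_s$;
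\item\label{G2} $\lab(\phi_0^f)=\lab(\phi_1^f)$ for all $f\in 2^X$;
\item\label{G3} a member of $\G_0\cup\G_1$ is determined by its domain, label, and exit.
\end{enumerate}
A coloring $f\in 2^X$ is \emph{special} if $\out(\phi_0^f)\neq\out(\phi_1^f)$.
\end{defn}

\noindent By \ref{G1}, we have $|\G_0|=|\G_1|=2^k$.

\begin{lemma}\label{lemma:compose}
Given gadgets of degrees $k$ and $k'$ on disjoint sets $X$ and $X'$, there is a gadget of degree $k+k'$ on $X\cup X'$ for which every special coloring has special restrictions to both $X$ and $X'$.
\end{lemma}
\begin{proof}
Let the gadgets be $(\G_0,\G_1)$ and $(\G_0',\G_1')$. Define
\[
\G_s''\defeq\set{\phi\cup\phi' \,:\, \phi\in\G_s,\ \phi'\in\G'_{\out(\phi)}},
\]
and give $\phi\cup\phi'$ the label $(\lab(\phi),\lab(\phi'))$ and the exit $\out(\phi')$. The two families are disjoint, and \ref{G1} and \ref{G2} are inherited from the given gadgets. The domain, label, and exit of $\phi\cup\phi'$ determine $\phi'$. Since $\G_0'$ and $\G_1'$ are disjoint, $\phi'$ determines $\out(\phi)$, and so $\phi$ is determined as well. This proves \ref{G3}.

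If the restriction of $f$ to $X$ is not special, then both initial states lead to the same $\phi'$. If its restriction to $X'$ is not special, then both candidates for $\phi'$ have the same exit. In either case $f$ is not special.
\end{proof}

\subsection{Gadgets of degree at most 3}

\begin{lemma}\label{lemma:small_gadgets}
For each $k\in\set{1,2,3}$, there are a gadget of degree $k$ and two partial maps of size $k$ such that every special coloring extends one of these two maps.
\end{lemma}
\begin{proof}
For $k=1$, take $X=\set{y_0,y_1}$ and let $\G_s$ consist of the two maps with domain $\set{y_s}$. Use a single label, and let the exit of a map be its value. Then $f$ is special if and only if $f(y_0)\neq f(y_1)$. The two maps with domain $\set{y_0}$ are as required.

For $k=2$, apply Lemma~\ref{lemma:compose} to two copies of this gadget, and take the two nonconstant maps on $\set{y_0,y_1}$ in the first copy.

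For $k=3$, take $X=\set{x_0,x_1,x_2,x_3}$. We write partial maps as words, with $*$ marking a vertex outside the domain. A map of size $3$ is then an edge of the $4$-dimensional cube. The gadget is given by the following table.
\[
\begin{array}{cc||c|c||c}
\lab & \out & \G_0 & \G_1 & \text{path formed by the four maps}\\\hline\hline
0&0& {*}000,\ \ 11{*}0 & 1{*}00,\ \ 111{*} & 0000,\ 1000,\ 1100,\ 1110,\ 1111\\
0&1& {*}111,\ \ 00{*}1 & 0{*}11,\ \ 000{*} & 1111,\ 0111,\ 0011,\ 0001,\ 0000\\\hline
1&0& 01{*}0,\ \ {*}101 & 0{*}10,\ \ 010{*} & 0010,\ 0110,\ 0100,\ 0101,\ 1101\\
1&1& 10{*}1,\ \ {*}010 & 1{*}01,\ \ 101{*} & 1101,\ 1001,\ 1011,\ 1010,\ 0010
\end{array}
\]
The two paths with a given label form an $8$-cycle whose edges alternate between $\G_0$ and $\G_1$, and the two cycles partition the $16$ points of the cube. This gives \ref{G1} and \ref{G2}. The four maps in each row have distinct domains, which is \ref{G3}. The special colorings are the ends of the paths, namely $0000$, $0010$, $1111$, and $1101$. Each of them extends $00{*}0$ or $11{*}1$.
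\end{proof}

The construction in \cite{BK} is, in this language, a cyclic chain of gadgets of degree $1$. Our gain comes from the gadget of degree $3$, in which the special colorings of the two cycles are adjacent and can be covered together.

\section{Upper bounds}\label{sec:upper}

\subsection{Reduction of Theorem~\ref{theo:upper} to Theorem~\ref{theo:unary_upper}}

We recall from \cite{BK} why $\m_2(r)\leq\m_2'(r-1)$ for $r\geq3$. Let $\F$ be a unary $(r-1)$-uniform family with no $\F$-coloring, and let $v$ be a new vertex. The maps $\phi\cup\set{(v,0)}$ and $\overline{\phi}\cup\set{(v,1)}$, for $\phi\in\F$, form a $2$-fold cover of an $r$-uniform hypergraph with $|\F|$ edges. Every coloring extends a map of the first kind or of the second kind, according to its value at $v$. Since $\lceil (r-2)/3\rceil=\lfloor r/3\rfloor$, Theorem~\ref{theo:upper} follows from Theorem~\ref{theo:unary_upper}.

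\subsection{Proof of Theorem~\ref{theo:unary_upper}}

Write $r-1$ as a sum of $n\defeq\lceil (r-1)/3\rceil$ terms from $\set{1,2,3}$. By Lemmas~\ref{lemma:compose} and \ref{lemma:small_gadgets}, there are a gadget $(\G_0,\G_1)$ of degree $r-1$ on a set $X$ and an $(r-1)$-uniform family $\B$ of size $2^n$ such that every special coloring extends a member of $\B$.

Introduce a new vertex $w_{\ell,j}$ for each label $\ell$ and each $j\in\set{0,1}$, and let
\[
\F_1\defeq\big\{\phi\cup\set{(w_{\lab(\phi),\out(\phi)},\,s)} \,:\, s\in\set{0,1},\ \phi\in\G_s\big\}.
\]
This family is $r$-uniform, has size $2^r$, and is unary by \ref{G3}. Next, for each $\beta\in\B$, introduce two new vertices $a_\beta$, $b_\beta$, and let $\beta^-$ be obtained from $\beta$ by deleting one pair. Let $\F_2$ consist of the maps
\[
\beta\cup\set{(a_\beta,0)},\qquad \beta\cup\set{(b_\beta,0)},\qquad \beta^-\cup\set{(a_\beta,1),(b_\beta,1)}\qquad(\beta\in\B).
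\]
Then $\F_1\cup\F_2$ is a unary $r$-uniform family of size $2^r+3\cdot2^n$.

Consider any coloring $f$ of all the vertices. If its restriction to $X$ is special, then $f$ extends some $\beta\in\B$, and hence one of the three corresponding members of $\F_2$. Otherwise, $\phi_0^f$ and $\phi_1^f$ have the same label $\ell$ and the same exit $j$. Letting $s\defeq f(w_{\ell,j})$, we see that $f$ extends $\phi_s^f\cup\set{(w_{\ell,j},s)}\in\F_1$. Thus there is no $(\F_1\cup\F_2)$-coloring. \qed

\section{Lower bounds}\label{sec:lower}

We identify subsets of $X$ with vectors in $\mathbb{F}_2^X$, so that $S+S'$ is the symmetric difference. For a linear subspace $V$ and a set $F\subseteq X$, let
\[
\rk_V(F)\defeq\dim\set{S\cap F\,:\,S\in V},\qquad V_F\defeq\set{S\in V\,:\,S\cap F=\0},\qquad \supp V\defeq\bigcup_{S\in V}S.
\]
Thus $\rk_V(F)$ is the rank of the coordinates in $F$, viewed as linear functionals on $V$. The function $\rk_V$ is submodular, and
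\[
\dim V_F=\dim V-\rk_V(F),\qquad \rk_{V_F}(G)=\rk_V(F\cup G)-\rk_V(F).
\]
A set $I\subseteq X$ is \emph{$V$-independent} if $\rk_V(I)=|I|$, and is an \emph{information set} for $V$ if, in addition, $|I|=\dim V$.

\subsection{Reduction of Theorems~\ref{theo:lower} and \ref{theo:unary_lower} to Theorem~\ref{theo:fourier}}\label{subsec:reduction}

Let $\F$ be an $r$-uniform family on $X$ with no $\F$-coloring. Then the function
\[
g(f)\defeq|\set{\phi\in\F\,:\,\phi\subseteq f}|-1
\]
on $2^X$ is nonnegative. Write $\hat g(S)\defeq 2^{-|X|}\sum_f g(f)\chi_S(f)$. As observed in \cite[\S4]{BK}, averaging $\chi_S$ over the extensions of each $\phi$ gives
\begin{equation}\label{eq:coefficients}
2^r\hat g(\0)=|\F|-2^r,\qquad 2^r\hat g(S)=\sum_{\phi\in\F\,:\,\dom(\phi)\supseteq S}(-1)^{\sum_{x\in S}\phi(x)}\quad\text{for } S\neq\0.
\end{equation}
In particular, $|\F|\geq 2^r$ and $\hat g(S)=0$ for $|S|>r$. If $g$ is not identically zero, let $\nu$ be the probability measure proportional to $g$. Then $\hat\nu(S)=\hat g(S)/\hat g(\0)$.

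\begin{proof}[Proof of Theorem~\ref{theo:unary_lower}]
Suppose that $\F$ is unary and $|\F|=2^r+t$. By \eqref{eq:coefficients}, $2^r\hat g(e)=\pm1$ for each of the at least $2^r$ domains $e$ of members of $\F$. Hence $g\neq 0$, $t\geq1$, and $|\hat\nu(e)|=1/t$ for all these $e$. For large $r$, Theorem~\ref{theo:fourier} yields $t>2^{cr}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lower}]
Let $r$ be even, and let $\F$ be a $2$-fold cover, with no $\F$-coloring, of an $r$-uniform hypergraph $\HH$ with $2^{r-1}+t$ edges. Enlarging $\F$, we may assume that each edge is the domain of two complementary maps. Their contributions to \eqref{eq:coefficients} cancel when $|S|$ is odd and agree when $|S|$ is even. In particular, $2^{r-1}\hat g(e)=\pm1$ for $e\in\HH$. Thus $g\neq0$, $t=2^{r-1}\hat g(\0)\geq 1$, and
\begin{equation}\label{eq:nu}
t\cdot\hat\nu(S)\ \text{ is }\ \begin{cases}
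\text{an integer} &\text{for all } S;\\
\pm1 &\text{if } S\in\HH;\\
0 &\text{if $|S|$ is odd, or if $|S|\geq r$ and $S\notin\HH$}.
\end{cases}
\end{equation}
For large $r$ we have $|\HH|>2^{(1-c)r}$, and so $t>2^{cr}$ by Theorem~\ref{theo:fourier}. After decreasing $c$, the finitely many remaining even $r\geq4$ are covered by Theorem~\ref{theo:small}, which we prove next.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:small}}

Keep the notation of the last proof, and suppose that $r\geq 4$ and $t=1$. By exchanging the two colors at some vertices, we may assume that the zero coloring is in the support of $\nu$. By \eqref{eq:nu}, if $\hat\nu(S)\neq0$, then $\chi_S$ is constant, and hence equal to $1$, on the support of $\nu$. Therefore $\hat\nu$ is the indicator function of a linear subspace $V$. All members of $V$ have even size at most $r$, and those of size $r$ are the edges of $\HH$.

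Since $|V|>2^{r-1}$, we have $\dim V\geq r$. Every information set is contained in a member of $V$. Hence $\dim V=r$, and every information set is itself a member of $V$. Fix an information set $I$. For each $y\in(\supp V)\setminus I$, there is a nonempty set $C_y\subseteq I$ such that, on $V$, the coordinate $y$ is the sum of the coordinates in $C_y$. As $I\in V$, the size of $C_y$ is even.

The sets $C_y$ are pairwise disjoint. Indeed, if $x\in C_y\cap C_z$ with $y\neq z$, then $(I\setminus\set{x})\cup\set{y}$ is an information set, and so belongs to $V$; but it omits $z$ and meets $C_z$ in an odd number of elements. The sets $C_y$ also cover $I$, since an uncovered $x$ would give $\set{x}\in V$. Consequently, $V$ consists of all subsets of $\supp V$ that meet each \emph{block} $C_y\cup\set{y}$ in an even number of elements, and the edges of $\HH$ are obtained by deleting one element from each block. Hence
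\[
2^{r-1}+1=|\HH|=\prod_y(|C_y|+1)\leq\prod_y 3^{|C_y|/2}=3^{r/2}.
\]
This forces $r=4$, with two blocks $\set{x_0,x_1,x_2}$ and $\set{y_0,y_1,y_2}$. We may assume that there are no other vertices. Let $e_{ij}$ be the edge that omits $x_i$ and $y_j$.

Since $g$ is proportional to $\sum_{S\in V}\chi_S$, a coloring that is nonconstant on some block extends exactly one member of $\F$. Since $\hat g(e_{ij})>0$, the maps on $e_{ij}$ take the value $1$ an even number of times. So either they are constant on both of the pairs in which $e_{ij}$ meets the blocks, in which case we call $e_{ij}$ \emph{flat}, or they are constant on neither.

Fix $j$, and consider the four colorings that are constant on the first block and give $y_j$ a color different from the rest of the second block. They can only extend maps on flat edges of the form $e_{ij}$, and each such edge accounts for exactly two of them. So exactly one of $e_{0j}$, $e_{1j}$, $e_{2j}$ is not flat. The same holds with the blocks interchanged, and so we may assume that the non-flat edges are $e_{00}$, $e_{11}$, and $e_{22}$.

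For a map $\phi\in\F$ on $e_{jj}$ and for $i\neq j$, the value $c_j\defeq\phi(x_i)+\phi(y_i)\bmod 2$ depends only on $j$. Choose $j\neq j'$ with $c_j=c_{j'}$, and let $i$ be the third index. Take a coloring $f$ in which each of $x_i$, $y_i$ differs from the rest of its block and $f(x_i)+f(y_i)\equiv c_j\pmod 2$. Then $f$ extends members of $\F$ on both $e_{jj}$ and $e_{j'j'}$, a contradiction. Thus $t\geq2$. The equality $\m_2(4)=10$ now follows from Theorem~\ref{theo:BK}. \qed

\subsection{Tools and conventions}

The rest of the paper is devoted to Theorem~\ref{theo:fourier}. We use four known results.

\begin{theo}[Bonami's inequality; see {\cite[Chapter 9]{OD}}]\label{theo:bonami}
If $h\colon 2^X\to\mathbb{R}$ is a linear combination of functions $\chi_S$ with $|S|\leq r$, then $\|h\|_4\leq 3^{r/2}\|h\|_2$ with respect to the uniform probability measure.
\end{theo}

\begin{theo}[Balog--Szemer\'edi--Gowers; see {\cite[\S2.5]{TV}}]\label{theo:BSG}
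There is $C>0$ such that the following holds for all $n$ and all $K\geq2$. If a nonempty set $\EE\subseteq\mathbb{F}_2^n$ contains at least $|\EE|^3/K$ solutions to $S_1+S_2=S_3+S_4$, then it has a subset $\EE'$ with $|\EE'|\geq K^{-C}|\EE|$ and $|\EE'+\EE'|\leq K^C|\EE'|$.
\end{theo}

\begin{theo}[Gowers--Green--Manners--Tao \cite{GGMT}]\label{theo:PFR}
If $\EE\subseteq\mathbb{F}_2^n$ is nonempty and $|\EE+\EE|\leq K|\EE|$, then $\EE$ is covered by at most $2K^{12}$ cosets of a subspace of size at most $|\EE|$.
\end{theo}

\begin{theo}[Two-constants theorem; see {\cite[\S4.3]{Ran}}]\label{theo:two_constants}
For each $0<\delta<1$ there is $\omega>0$ such that every polynomial $Q$ with $|Q|\leq1$ on the closed unit disk satisfies
\[
|Q(0)|\,\leq\,\max_{-1\leq z\leq-1+\delta}|Q(z)|^{\omega}.
\]
\end{theo}

\noindent Here $\omega$ is the harmonic measure at $0$ of the segment $[-1,-1+\delta]$ in the disk slit along that segment. This way of bounding a polynomial from below on a short interval is familiar from the work of Borwein, Erd\'elyi, and K\'os \cite{BEK}.

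Suppose that Theorem~\ref{theo:fourier} is false. Then there is a sequence of values $r\to\infty$, each with a set $X$, a probability measure $\nu$ on $2^X$, and an $r$-uniform hypergraph $\HH$ on $X$, such that
\begin{equation}\label{eq:counterexample}
\hat\nu(S)=0\ \text{ for } |S|>r,\qquad |\HH|\geq2^{r-o(r)},\qquad \min_{e\in\HH}|\hat\nu(e)|\geq 2^{-o(r)}.
\end{equation}
From now on, every object is understood to be chosen for each term of this sequence, and asymptotic notation refers to the limit along the sequence.

Call a function $\psi$ on the subsets of $X$ \emph{admissible} if $\psi=\hat\mu$ for a probability measure $\mu$ on $2^X$, $\psi\geq0$, and $\psi(S)=0$ for $|S|>r$. Note that then $\psi\leq1$. Every positive even power of $\hat\nu$ is admissible, being the transform of a convolution power of $\nu$. Given an admissible $\psi$ and an affine subspace $\A$, we write $\psi[\A]$ for the average of $\psi$ over $\A$, and we say that $\A$ is \emph{heavy} if $\psi[\A]\geq2^{-o(r)}$. For $J\subseteq F\subseteq X$, let
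\[
\A(F,J)\defeq\set{S\in\A\,:\,S\cap F=J}.
\]
If $\A$ is a coset of $V$, then $\A(F,J)$ is either empty or a coset of $V_F$.

The plan is as follows. We first show that, in a heavy subspace, almost all of any independent set of coordinates can be made equal to $1$ without losing heaviness. We then use $\HH$ to find a heavy linear subspace whose members have average size $r+o(r)$. Finally, we make a linear number of coordinates equal to $1$ while keeping almost all the others unbiased. This produces a set $S$ with $\psi(S)>0$ and $|S|>r$.

\subsection{Heavy subspaces}

In this subsection $\psi=\hat\mu$ is any admissible function. For a subspace $V$, let $V^\perp$ be the set of all $f\in 2^X$ such that $\chi_S(f)=1$ for every $S\in V$. The average of $\chi_S$ over $S\in V$ is the indicator function of $V^\perp$, and so
\begin{equation}\label{eq:average}
\psi[S_0+V]=\int_{V^\perp}\chi_{S_0}\,d\mu.
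\end{equation}
The following lemma is where the positivity of the measure is essential.

\begin{lemma}\label{lemma:linear}
If some coset of $V$ is heavy, then so is every linear subspace $W\subseteq V$.
\end{lemma}
\begin{proof}
By \eqref{eq:average}, $\psi[S_0+V]\leq\mu(V^\perp)\leq\mu(W^\perp)=\psi[W]$.
\end{proof}

\begin{lemma}\label{lemma:steer}
Let $\A$ be a heavy coset of $V$ and let $I$ be $V$-independent. Then there is $J\subseteq I$ such that $|I\setminus J|=o(r)$ and $\A(I,J)$ is heavy. In particular, some $S\in\A$ satisfies $|S|\leq r$ and $|I\setminus S|=o(r)$, and $\dim V\leq r+o(r)$.
\end{lemma}
\begin{proof}
Choose $S_0\in\A$ with $S_0\cap I=\0$ and, for each $x\in I$, a set $B_x\in V$ with $B_x\cap I=\set{x}$. Then $\A(I,J)=S_0+\sum_{x\in J}B_x+V_I$ for all $J\subseteq I$. By \eqref{eq:average},
\begin{align*}
Q(z)&\defeq\sum_{J\subseteq I}\Big(\frac{1-z}{2}\Big)^{|J|}\Big(\frac{1+z}{2}\Big)^{|I\setminus J|}\psi[\A(I,J)]\\
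&\phantom{:}=\int_{(V_I)^\perp}\chi_{S_0}\prod_{x\in I}\Big(\frac{1+z}{2}+\frac{1-z}{2}\chi_{B_x}\Big)\,d\mu.
\end{align*}
Each factor in the product equals $1$ or $z$, so $|Q|\leq1$ on the unit disk. Also, $Q(0)=\psi[\A]\geq2^{-o(r)}$.

Fix $0<\delta<1/2$. By Theorem~\ref{theo:two_constants}, there is $z\in[-1,-1+\delta]$ with $|Q(z)|\geq2^{-o(r)}$. For this $z$, the value $Q(z)$ is the expectation of $\psi[\A(I,J)]$ when $J$ omits each element of $I$ independently with probability $(1+z)/2\leq\delta/2$. Since $\E\,2^{|I\setminus J|}\leq(1+\delta/2)^{|I|}\leq2^{\delta|I|}$, Markov's inequality gives
\[
\PP\big[\,|I\setminus J|>\delta(|I|+r)\,\big]\leq2^{-\delta r}.
\]
As $\psi\leq1$, there is therefore a set $J$ with $|I\setminus J|\leq\delta(|I|+r)$ and
\[
\psi[\A(I,J)]\geq Q(z)-2^{-\delta r}\geq2^{-o(r)}.
\]
Some member of $\A(I,J)$ has nonzero $\psi$-value, so $|J|\leq r$. It follows that $|I|\leq3r$ and $|I\setminus J|\leq4\delta r$. Letting $\delta$ tend to $0$ sufficiently slowly proves the first assertion.

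For $S$ we can take any member of $\A(I,J)$ with $\psi(S)>0$. The bound on $\dim V$ follows by taking $I$ to be an information set.
\end{proof}

The next lemma is a form of Chang's inequality, with the entropy proof of \cite{IMR}.

\begin{lemma}\label{lemma:balance}
Let $\D$ be a subset of a coset of $V$ with $|\D|\geq2^{-o(r)}|V|$, and let $S$ be a uniformly random member of $\D$. Then there is $Z\subseteq X$ with $\rk_V(Z)=o(r)$ such that $\PP[x\in S]=1/2+o(1)$ uniformly over $x\in X\setminus Z$.
\end{lemma}
\begin{proof}
Write $|\D|\geq2^{-\epsilon r}|V|$ with $0<\epsilon=o(1)$, and let $Z$ be the set of all $x$ with $|\PP[x\in S]-1/2|>\epsilon^{1/4}$. Choose an information set $I$ containing $\rk_V(Z)$ elements of $Z$. The set $S$ is determined by $S\cap I$, and each coordinate in $Z$ has binary entropy at most $1-2\sqrt\epsilon$. By the subadditivity of entropy,
\[
\dim V-\epsilon r\leq\log_2|\D|\leq\dim V-2\sqrt\epsilon\,\rk_V(Z).
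\]
Hence $\rk_V(Z)\leq\sqrt\epsilon\, r/2$.
\end{proof}

\begin{lemma}\label{lemma:structure}
Let $\EE$ be a family of subsets of $X$ such that $\psi\geq2^{-o(r)}$ uniformly on $\EE$ and $\sum_S\psi(S)^2\leq2^{o(r)}|\EE|$. Then there is a heavy affine subspace $\A$ with
\[
|\A|\leq|\EE|\qquad\text{and}\qquad|\A\cap\EE|\geq2^{-o(r)}|\EE|.
\]
Moreover, $|\EE|\leq2^{r+o(r)}$.
\end{lemma}
\begin{proof}
Let $h\defeq\sum_{S\in\EE}\chi_S$, and let $R(S)$ be the number of pairs $(S_1,S_2)\in\EE^2$ with $S_1+S_2=S$. Two applications of the Cauchy--Schwarz inequality give
\[
2^{-o(r)}|\EE|^2\leq\Big(\int h\,d\mu\Big)^2\leq\int h^2\,d\mu=\sum_SR(S)\psi(S)\leq\Big(\sum_SR(S)^2\Big)^{1/2}\Big(\sum_S\psi(S)^2\Big)^{1/2}.
\]
Hence $\sum_SR(S)^2\geq2^{-o(r)}|\EE|^3$. Theorems~\ref{theo:BSG} and \ref{theo:PFR} now yield an affine subspace $\A$ satisfying the two required inequalities. These imply that $\A$ is heavy, so $|\A|\leq2^{r+o(r)}$ by Lemma~\ref{lemma:steer}, and thus $|\EE|\leq2^{r+o(r)}$.
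\end{proof}

\subsection{A heavy subspace with large support}

\begin{lemma}\label{lemma:coset}
There are an admissible function $\psi$ and an affine subspace $\A$ such that $\psi\geq2^{-o(r)}$ uniformly on $\HH$, $\dim\A\geq r-o(r)$, and $|\A\cap\HH|\geq2^{-o(r)}|\A|$.
\end{lemma}
\begin{proof}
Let $h$ be the density of $\nu$ with respect to the uniform probability measure. By H\"older's inequality and Theorem~\ref{theo:bonami},
\[
\|h\|_2\leq\|h\|_1^{1/3}\|h\|_4^{2/3}\leq3^{r/3}\|h\|_2^{2/3},
\]
so $\|h\|_2\leq3^r$. By Parseval's identity, the numbers $M_k\defeq\sum_S\hat\nu(S)^{2k}$ satisfy $9^r\geq M_1\geq M_2\geq\cdots\geq1$.

By \eqref{eq:counterexample}, we can choose integers $L\to\infty$ so slowly that $|\hat\nu|^{2^L}\geq2^{-o(r)}$ uniformly on $\HH$. Put $K\defeq9^{r/L}=2^{o(r)}$. The product of the ratios $M_{2k}/M_{4k}$ over $k\in\set{1,2,4,\ldots,2^{L-1}}$ is at most $9^r$, so $M_{2k}\leq KM_{4k}$ for one of these $k$. Let $\psi\defeq\hat\nu^{2k}$. Then $\psi$ is admissible, $\psi\geq2^{-o(r)}$ on $\HH$, and $\sum_S\psi(S)^2\leq K\sum_S\psi(S)^4$.

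Let $\EE\defeq\set{S\,:\,\psi(S)^2\geq1/(2K)}$. We have
\[
|\EE|\geq\sum_{S\in\EE}\psi(S)^4\geq\sum_S\psi(S)^4-\frac1{2K}\sum_S\psi(S)^2\geq\frac1{2K}\sum_S\psi(S)^2.
\]
So Lemma~\ref{lemma:structure} applies to $\EE$, and it follows that
\[
\sum_S\psi(S)^2\leq2K|\EE|\leq2^{r+o(r)}\leq2^{o(r)}|\HH|.
\]
Hence Lemma~\ref{lemma:structure} also applies to $\HH$, and it gives the required $\A$.
\end{proof}

We fix this function $\psi$ for the remainder of the proof.

\begin{lemma}\label{lemma:sparse}
There is a heavy linear subspace $V$, with support $Y$, such that
\begin{equation}\label{eq:sparse}
\dim V\geq r-o(r),\qquad|Y|=2r+o(r),\qquad|G|\leq3\rk_V(G)\ \text{ for all } G\subseteq Y.
\end{equation}
\end{lemma}
\begin{proof}
Let $\A$ be given by Lemma~\ref{lemma:coset}. It is a heavy coset of a subspace $W$ with $\dim W\geq r-o(r)$. Let $S$ be a uniformly random member of $\D\defeq\A\cap\HH$, so that $|S|=r$ always.

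\begin{claim*}
For any choice of $F\subseteq X$, we have $\E|S\cap F|\leq\rk_W(F)+o(r)$.
\end{claim*}

\noindent To see this, let $q\defeq\E|S\cap F|$. Since $0\leq|S\cap F|\leq r$, we have $|S\cap F|\geq q-1$ with probability at least $1/r$. Thus the pairwise disjoint sets $\A(F,J)$ with $|J|\geq q-1$ contain at least $|\D|/r$ members of $\D$ in total. In one of them, $\D$ has density at least $|\D|/(r|\A|)\geq2^{-o(r)}$. This set $\A(F,J)$ is a heavy coset of $W_F$. Apply Lemma~\ref{lemma:steer} to it and to an information set $I$ for $W_F$, which is disjoint from $F$. We obtain a set of size at most $r$ that contains $J$ and all but $o(r)$ elements of $I$. Hence $q-1+\dim W-\rk_W(F)\leq r+o(r)$, which proves the claim.

Let $Z$ be given by Lemma~\ref{lemma:balance} for $\D$, so $\rk_W(Z)=o(r)$. By the claim, $\E|S\cap Z|=o(r)$. Since $r=\E|S\cap Z|+(1/2+o(1))|X\setminus Z|$, it follows that $|X\setminus Z|=2r+o(r)$.

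Now choose $F$ with $Z\subseteq F\subseteq X$ so as to maximize $|F\setminus Z|-3\rk_W(F)$. Comparing $F$ with $Z$ gives the first inequality below, and the claim gives the second:
\[
3\rk_W(F)-o(r)\,\leq\,|F\setminus Z|\,\leq\,2\rk_W(F)+o(r).
\]
Therefore $\rk_W(F)=o(r)$ and $|F\setminus Z|=o(r)$. Set $V\defeq W_F$ and $Y\defeq X\setminus F$. Then $V$ is heavy by Lemma~\ref{lemma:linear}, and the first two statements in \eqref{eq:sparse} hold. For $G\subseteq Y$, comparing $F$ with $F\cup G$ gives $|G|\leq3\rk_V(G)$. In particular, every element of $Y$ has rank $1$, so $Y=\supp V$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:fourier}}

Let $V$ and $Y$ be given by Lemma~\ref{lemma:sparse}. Call a set $I\subseteq Y$ \emph{good} if it is $V$-independent and
\begin{equation}\label{eq:good}
|G|\leq6\rk_{V_I}(G)\qquad\text{for all } G\subseteq Y\setminus I.
\end{equation}
The empty set is good. Fix an inclusion-maximal good set $I$. (Good sets are a robust analog of the sum-free sets used for systems of linear equations in \cite{CGJKR}.)

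\begin{lemma}\label{lemma:large}
We have $|I|\geq r/6-o(r)$.
\end{lemma}
\begin{proof}
Write $\rho\defeq\rk_{V_I}$. Among the sets $P\subseteq Y\setminus I$ that maximize $|P|-4\rho(P)$, choose one of the largest size, and let $U\defeq V_{I\cup P}$. By this choice,
\begin{equation}\label{eq:strict}
|G|<4\rk_U(G)\qquad\text{for all nonempty } G\subseteq Y\setminus(I\cup P).
\end{equation}
In particular, $\supp U=Y\setminus(I\cup P)$. Comparing $P$ with $\0$ and using \eqref{eq:sparse}, we get
\[
|I|+4\rho(P)\leq|I|+|P|\leq3\rk_V(I\cup P)=3|I|+3\rho(P).
\]
Thus $\rho(P)\leq2|I|$, and so
\begin{equation}\label{eq:dimU}
\dim U=\dim V-|I|-\rho(P)\geq r-3|I|-o(r).
\end{equation}

We claim that every $x\in\supp U$ has a \emph{twin}, that is, an element $x'\neq x$ such that each member of $U$ contains both or neither of $x$, $x'$. By \eqref{eq:good}, $\rho(\set{x})=1$, so $I\cup\set{x}$ is $V$-independent. As this set is not good, there is $G'\subseteq Y\setminus(I\cup\set{x})$ with $|G'|>6(\rho(G'\cup\set{x})-1)$. Then $G\defeq G'\cup\set{x}$ satisfies $|G|\geq6\rho(G)-4$. Let
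\[
a\defeq\rho(G\cap P),\qquad b\defeq\rk_U(G\setminus P)=\rho(G\cup P)-\rho(P).
\]
Submodularity gives $\rho(G)\geq a+b$, and \eqref{eq:good} gives $|G\cap P|\leq6a$. Together with \eqref{eq:strict}, this yields
\[
6b-4\,\leq\,|G\setminus P|\,<\,4b.
\]
Hence $b=1$ and $|G\setminus P|\geq2$. The coordinates in $G\setminus P$ are nonzero functionals on $U$ that span a space of dimension $1$ over $\mathbb{F}_2$, so they are all equal. Any element of $G\setminus P$ other than $x$ is therefore a twin of $x$.

Let $I'$ be an information set for $U$, and choose a twin for each of its elements. Distinct elements of $I'$ are distinct functionals on $U$, so the elements of $I'$ and their twins are $2\dim U$ distinct vertices. The subspace $U$ is heavy by Lemma~\ref{lemma:linear}. By Lemma~\ref{lemma:steer}, it has a member of size at most $r$ that contains all but $o(r)$ elements of $I'$, and hence also their twins. Thus $2\dim U\leq r+o(r)$, and the lemma follows from \eqref{eq:dimU}.
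\end{proof}

Apply Lemma~\ref{lemma:steer} to $V$ and $I$. We obtain $J\subseteq I$ with $|J|=|I|-o(r)$ such that $V(I,J)$ is a heavy coset of $V_I$. Let $\D$ be the set of members of this coset on which $\psi$ is nonzero. Since $\psi\leq1$, we have $|\D|\geq2^{-o(r)}|V_I|$. Let $S$ be a uniformly random member of $\D$. By Lemma~\ref{lemma:balance} and \eqref{eq:good}, all but $o(r)$ elements of $Y\setminus I$ belong to $S$ with probability $1/2+o(1)$. Every member of $\D$ contains $J$ and has size at most $r$. Using \eqref{eq:sparse} and Lemma~\ref{lemma:large}, we conclude that
\[
r\,\geq\,\E|S|\,\geq\,|I|+\frac{|Y|-|I|}{2}-o(r)\,=\,r+\frac{|I|}{2}-o(r)\,\geq\,\frac{13}{12}\,r-o(r).
\]
This contradiction completes the proof. \qed

\end{document}
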